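\documentclass{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,enumerate,fullpage,parskip}
\usepackage[colorlinks]{hyperref}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\X}{\mathbb{X}}
\newcommand{\Bcal}{\mathcal{B}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Var}{Var}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\title{A short proof of the shape theorem\\ for first contact percolation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent In first contact percolation, an infection can cross an edge of $\Z^d$ only at the random contact times of that edge. Jahnel, L\"uchtrath and Vu used a subadditive ergodic theorem to show that the model with $n$ i.i.d.\ contacts per edge and day has a universal limiting shape $\Bcal_n$. We give a short, self-contained proof that needs neither an ergodic theorem nor a law of large numbers. A telescoping sum of second moments gives convergence along dyadic scales, and a deterministic Lipschitz bound makes it uniform. We also shorten the proof of their Poisson approximation and sharpen the result to $n\Bcal_R\subset\Bcal_n\subset(n+1)\Bcal_R$, where $\Bcal_R$ is the shape of the Richardson model.

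\medskip
\noindent{\footnotesize\textbf{AMS-MSC 2020}: Primary: 60K35; Secondary: 82B43}
\end{abstract}

\section{Introduction}\label{sec:intro}

{\em First passage percolation} (FPP) describes an infection that needs a random amount of time to cross each edge of a graph, see~\cite{ADH}. In {\em first contact percolation} (FCP), introduced by Jahnel, L\"uchtrath and Vu~\cite{JLV}, a crossing is instantaneous but has to wait until the two endpoints meet. If the meetings follow a daily rhythm, the law of this waiting time depends on the time of day, and the shape theorem of FPP does not apply directly.

For $n$ independent meetings per edge and day, a {\em shape theorem} is proved in~\cite[Theorem~2.5]{JLV}. The proof obtains the speed along each lattice ray from Deijfen's version~\cite{Dei} of Liggett's subadditive ergodic theorem~\cite{Lig}. It then extends the speed to rational and real directions, bounds it through exponential moments of the daily progress, and concludes by compactness. Another established route to shape theorems starts from the convergence theorem of Kesten and Hammersley~\cite{Kes,Ham}, see Deshayes~\cite[Section~8]{Des}. Both routes take a subadditive limit theorem along rays as their input.

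The purpose of this note is to show that no such input is needed. We rescale the whole field of infection times by powers of two. The variances at these scales are bounded by the terms of a telescoping sum, so the rescaled fields converge almost surely on a dense set. Since every edge has a contact on every day, the infection times are Lipschitz, and the convergence is locally uniform. This already gives the shape theorem, because the dyadic dilates of a single annulus cover all distant points.

The telescoping of second moments is an old device. It goes back to Richardson~\cite{Ric} and Kesten~\cite{Kes} and is the first step in the proof of the Kesten--Hammersley theorem. Our observation is that for FCP this step suffices. Counting whole days, the Lipschitz bound, and the reduction to uniform contact times are ideas from~\cite{JLV}, and we include their short proofs.

We also treat the other theorem of that paper, the {\em Poisson approximation}~\cite[Theorem~2.6]{JLV}. Its original proof uses two separate couplings and the Cox--Kesten continuity theorem~\cite{CK}. We keep the exploration idea of~\cite{JLV} but obtain both couplings at once. We then replace the continuity theorem by the classical beta--gamma identity and a conditional expectation, as in the elementary part of the van den Berg--Kesten comparison~\cite{BK}. This yields an explicit rate of convergence.

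Section~\ref{sec:result} defines the model and states the two theorems, which are proved in Section~\ref{sec:proofs}. The entire proof of the shape theorem is in Section~\ref{sec:proof_shape}.

\section{Setting and main results}\label{sec:result}

Let $d\ge1$, let $o$ be the origin of $\Z^d$, and let $|\cdot|$ be the $\ell^1$-norm. Each nearest-neighbor edge $e$ carries a set $\X_e\subset\R$ of {\em contact times}. We call $y$ {\em reachable from $x$ within} an interval $\Lambda$ if there are a path $x=x_0,\dots,x_m=y$, $m\ge0$, and times $t_1\le\dots\le t_m$ in $\Lambda$ with $t_i\in\X_{\{x_{i-1},x_i\}}$ for all $i$. The infection times and infected sets are
\[
D(x):=\inf\{t\ge0\colon x\text{ is reachable from }o\text{ within }[0,t]\},
\qquad I(t):=\{x\in\Z^d\colon D(x)\le t\}.
\]

\subsection{Periodic contact times}

We refer to $[k,k+1)$ as {\em day} $k$. For $n\in\N$, let
\begin{equation}\tag{PL}\label{eq:PL}
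\X_e:=\big\{k+U_e^{(k,i)}\colon k\in\Z,\ 1\le i\le n\big\},
\end{equation}
where the $U_e^{(k,i)}$ are i.i.d.\ with an atom-free distribution on $[0,1)$. There are only countably many choices of paths and contacts, so $D(x)$ is measurable. We write $I_n(t)$ for the infected set in this model and put $\widetilde I_n(t):=I_n(t)+[-1/2,1/2]^d$.

\begin{theorem}[Shape theorem]\label{thm:shape}
For every $n\in\N$, there is a deterministic compact convex set $\Bcal_n\subset\R^d$, containing $o$ in its interior, with the following property. For every atom-free distribution in~\eqref{eq:PL} and every $\eps\in(0,1)$, almost surely
\[
(1-\eps)\Bcal_n\subset t^{-1}\widetilde I_n(t)\subset(1+\eps)\Bcal_n
\qquad\text{for all sufficiently large }t.
\]
\end{theorem}

This is~\cite[Theorem~2.5]{JLV}. The case $\eps\ge1$, with $1-\eps$ read as $0$, follows at once.

\subsection{Comparison of infection speeds}

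For non-negative edge weights $w=(w_e)$, let $L_w(x)$ be the infimum of $\sum_{e\in\gamma}w_e$ over all paths $\gamma$ from $o$ to $x$. The {\em Richardson model} is $J_R(t):=\{x\in\Z^d\colon L_\xi(x)\le t\}$, where the $\xi_e$ are i.i.d.\ exponential with mean one. Its limiting shape $\Bcal_R$ is the closed unit ball of the norm $\varphi_R$ determined by
\begin{equation}\label{eq:richardson}
\varphi_R(x)=\lim_{k\uparrow\infty}k^{-1}\E L_\xi(kx),\qquad x\in\Z^d,
\end{equation}
see~\cite[Chapter~2]{ADH}. This description of $\Bcal_R$ is all that we use from FPP, and only the next result needs it.

\begin{theorem}[Poisson approximation with a rate]\label{thm:approx}
For every $n\in\N$,
\[
n\Bcal_R\subset\Bcal_n\subset(n+1)\Bcal_R .
\]
The Hausdorff distance between $\Bcal_n/n$ and $\Bcal_R$ with respect to $|\cdot|$ is at most $2d\e/n$. Moreover, for uniformly distributed contact times, there is a coupling under which almost surely $J_R(t)\subset I_n(t/n)$ for all $t\ge0$.
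\end{theorem}

The coupling in~\cite{JLV} is also constructed for uniform contact times. Some restriction is necessary, since $I_n(t)=\{o\}$ for $t<1/2$ if all contacts occur in the second half of the day.

\subsection{Further discussion and outlook}

Apart from lattice symmetry, the convergence proof uses the model only through Lemma~\ref{lem:days} below. The guaranteed daily contact matters: if edges could remain without contact for arbitrarily long, the Lipschitz bound would have to be replaced by a probabilistic estimate. Theorem~\ref{thm:approx} locates $\Bcal_n$ up to an error that is bounded in $n$. It would be interesting to know whether the speed in a given direction, minus $n$ times the Richardson speed, converges as $n\uparrow\infty$.

\section{Proofs}\label{sec:proofs}

We prove Theorem~\ref{thm:shape} in Section~\ref{sec:proof_shape} and Theorem~\ref{thm:approx} in Section~\ref{sec:proof_couple}. Throughout, $n$ is fixed.

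\subsection{Proof of shape theorem}\label{sec:proof_shape}

Let $T(x)$ be the least $k\in\N_0$ such that $x$ is reachable from $o$ within $[0,k)$. Then $T(o)=0$ and $T(x)-1\le D(x)\le T(x)$.

\begin{lemma}[Counting days]\label{lem:days}
Let $x,y\in\Z^d$.
\begin{enumerate}[(i)]
\item $|T(x)-T(y)|\le|x-y|$. In particular, $T(x)\le|x|$.
\item $T(x+y)\le T(x)+T'$, where $T'$ is independent of $T(x)$ and distributed as $T(y)$.
\item The law of $T$ is the same for all atom-free distributions in~\eqref{eq:PL}.
\item $\P(T(x)\le a|x|)\le(2d\e na)^{|x|}$ for all $a>0$.
\end{enumerate}
\end{lemma}

\begin{proof}
{\bf Part (i):} If a vertex is reachable within $[0,k)$, then its neighbors are reachable within $[0,k+1)$, because every edge has a contact on day $k$.

{\bf Part (ii):} Let $T_k$ be the least $j\in\N_0$ such that $x+y$ is reachable from $x$ within $[k,k+j)$. By shift invariance, $T_k$ has the law of $T(y)$. It depends only on the days from $k$ onwards, whereas $\{T(x)=k\}$ depends only on earlier days. Hence $T':=T_{T(x)}$ satisfies
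\[
\P(T(x)=k,\,T'=j)=\P(T(x)=k)\,\P(T(y)=j).
\]
The inequality follows by concatenating paths.

{\bf Part (iii):} Let $F$ be the distribution function of the $U_e^{(k,i)}$, and replace each contact time $k+U$ by $k+F(U)$. As $F$ is continuous, the variables $F(U)$ are i.i.d.\ uniform, and so almost surely distinct and less than one. As $F$ is non-decreasing, the replacement preserves the order of the contacts as well as their days. It therefore leaves $T$ unchanged.

{\bf Part (iv):} By~(iii), we may take the contact times to be uniform, so that $\X_e$ has intensity measure $n\,\mathrm{d}t$. Let $m:=|x|\ge1$. If $T(x)\le am$, then erasing loops and keeping the first $m$ edges gives a self-avoiding path from $o$ with contact times $0\le t_1\le\dots\le t_m\le am$. There are at most $(2d)^m$ self-avoiding paths of length $m$ from $o$. On each of them, by independence of the edges, the expected number of such sequences of contacts is $(nam)^m/m!\le(\e na)^m$.
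\end{proof}

We extend $T$ to $\R^d$ by rounding the argument to a nearest lattice point, with a fixed rule for ties.

\begin{proposition}[Inverse speed in all directions]\label{prop:norm}
There is a deterministic norm $\varphi=\varphi_n$ on $\R^d$, not depending on the distribution in~\eqref{eq:PL}, such that $|x|/(2d\e n)\le\varphi(x)\le|x|$ and, almost surely,
\begin{equation}\label{eq:limit}
\lim_{|x|\uparrow\infty}\frac{|T(x)-\varphi(x)|}{|x|}=0.
\end{equation}
\end{proposition}

\begin{proof}
Put $f_k(x):=2^{-k}T(2^kx)$ for $k\in\N_0$ and $x\in\R^d$.

{\bf Convergence at dyadic points.} For $z\in\Z^d$, Lemma~\ref{lem:days}(ii) bounds $T(2z)$ by the sum of two independent copies of $T(z)$. Thus
\[
\E T(2z)\le2\E T(z)\qquad\text{and}\qquad
\E[T(2z)^2]\le4\E[T(z)^2]-2\Var T(z).
\]
Let $x$ be {\em dyadic}, that is, $x\in2^{-j}\Z^d$ for some $j\in\N_0$. For $k\ge j$, the choice $z=2^kx$ gives
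\[
\E f_{k+1}(x)\le\E f_k(x)\qquad\text{and}\qquad
\Var f_k(x)\le2\E[f_k(x)^2]-2\E[f_{k+1}(x)^2].
\]
By the first inequality, $\varphi(x):=\lim_k\E f_k(x)$ exists. It does not depend on the contact distribution, by Lemma~\ref{lem:days}(iii). The second inequality telescopes to
\[
\E\sum_{k\ge j}\big(f_k(x)-\E f_k(x)\big)^2\le2\E[f_j(x)^2]\le2|x|^2.
\]
The series is therefore almost surely finite, and its terms tend to zero. Hence, almost surely, $f_k(x)\to\varphi(x)$ at each of the countably many dyadic points. We work on this event.

{\bf Uniform convergence.} By Lemma~\ref{lem:days}(i),
\[
|f_k(x)-f_k(y)|\le|x-y|+2^{-k}d\qquad\text{for all }x,y\in\R^d.
\]
So $\varphi$ extends to a $1$-Lipschitz function on $\R^d$ with $\varphi(o)=0$. Given $\delta>0$, any bounded set $K$ is covered by finitely many $\delta$-balls with dyadic centers, whence $\limsup_k\sup_K|f_k-\varphi|\le2\delta$. Thus $f_k\to\varphi$ uniformly on bounded sets. From $f_k(2x)=2f_{k+1}(x)$ we get $\varphi(2x)=2\varphi(x)$. Consequently, for $2^k\le|x|<2^{k+1}$,
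\[
\frac{|T(x)-\varphi(x)|}{|x|}\le\big|f_k(2^{-k}x)-\varphi(2^{-k}x)\big|\le\sup_{|y|\le2}|f_k(y)-\varphi(y)|,
\]
which proves~\eqref{eq:limit}.

{\bf The limit is a norm.} Taking expectations in Lemma~\ref{lem:days}(ii) gives $\varphi(x+y)\le\varphi(x)+\varphi(y)$ at dyadic points, and hence everywhere. Together with $\varphi(2x)=2\varphi(x)$, this makes the continuous function $\varphi$ midpoint convex and thus convex. Therefore $r\mapsto\varphi(rx)/r$ is non-decreasing on $(0,\infty)$. Being invariant under $r\mapsto2r$, it is constant. Lattice symmetry gives $\varphi(-x)=\varphi(x)$. Finally, for dyadic $x\ne o$ and $0<a<1/(2d\e n)$, Lemma~\ref{lem:days}(iv) shows that $\P(f_k(x)\le a|x|)\to0$, so $\varphi(x)\ge a|x|$. The claimed lower bound follows by continuity.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:shape}]
Let $\Bcal_n:=\{\varphi\le1\}$. As the unit ball of a norm, it is compact and convex and has $o$ in its interior. For $x\in\R^d$, let $\widetilde D(x)$ be the minimum of $D(z)$ over the sites $z$ with $x\in z+[-1/2,1/2]^d$. Then $\widetilde I_n(t)=\{\widetilde D\le t\}$ and $|\widetilde D-T|\le d+1$. By Proposition~\ref{prop:norm}, there is almost surely a $C<\infty$ such that
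\[
(1-\eps/2)\varphi(x)-C\le\widetilde D(x)\le(1+\eps/2)\varphi(x)+C\qquad\text{for all }x\in\R^d.
\]
For $t>C$, this implies
\[
\frac{t-C}{1+\eps/2}\,\Bcal_n\subset\widetilde I_n(t)\subset\frac{t+C}{1-\eps/2}\,\Bcal_n.
\]
Since $1-\eps<(1+\eps/2)^{-1}$ and $(1-\eps/2)^{-1}<1+\eps$, the theorem follows.
\end{proof}

\subsection{Proof of Poisson approximation}\label{sec:proof_couple}

Since $\Bcal_n$ does not depend on the contact distribution, we now take this distribution to be uniform.

\begin{lemma}[FCP lies between two FPP models]\label{lem:sandwich}
There are i.i.d.\ uniform random variables $V_e$ on $(0,1)$ such that, with $\beta_e:=1-V_e^{1/n}$ and $\xi_e:=-\log V_e$, almost surely
\[
L_\beta(x)\le D(x)\le L_\xi(x)/n\qquad\text{for all }x\in\Z^d.
\]
\end{lemma}

\begin{proof}
Let $W_e(s):=\min\{w\ge0\colon s+w\in\X_e\}$ be the waiting time at $e$ from time $s$, and put $G_s(w):=\P(W_e(s)>w)$. If $a_k$ is the length of $[s,s+w]\cap[k,k+1)$, then $G_s(w)=\prod_k(1-a_k)^n$. This is continuous in $w$ and equals one at $w=0$, so $G_s(W_e(s))$ is uniform for every fixed $s$. Moreover, $\sum_ka_k=w$ implies
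\begin{equation}\label{eq:tail}
1-w\le G_s(w)^{1/n}\le\e^{-w}.
\end{equation}
For $e=\{x,y\}$, define
\[
S_e:=\min\{D(x),D(y)\},\qquad\tau_e:=W_e(S_e),\qquad V_e:=G_{S_e}(\tau_e).
\]
Then~\eqref{eq:tail} gives $\beta_e\le\tau_e\le\xi_e/n$. It remains to show that $D=L_\tau$ and that the $V_e$ are i.i.d.\ uniform.

{\bf Exploration.} By Theorem~\ref{thm:shape}, all sets $I_n(t)$ are almost surely finite. In particular, the infimum defining $D$ is attained. We compute $D$ by Dijkstra's algorithm~\cite{Dij}, starting from $A=\{o\}$. Suppose that $D$ is known on a finite set $A\ni o$ and that $\max_AD\le\inf_{A^c}D$. Reveal, one at a time in a fixed order, the sets $\X_e$ of the unrevealed edges touching $A$. For each of them, $S_e$ is already known, being the minimum of $D$ over the endpoints in $A$.

Among the edges $e=\{x,y\}$ with $x\in A$ and $y\notin A$, choose the first one that minimizes $S_e+\tau_e$. The infection cannot leave $A$ before this time, and it reaches $y$ at this time. Hence $D(y)=D(x)+\tau_e=\inf_{A^c}D$. Add $y$ to $A$ and repeat. Since the sets $I_n(t)$ are finite and exhaust $\Z^d$, every vertex is eventually added and every edge is eventually revealed.

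Following the chosen edges back to $o$ shows that $D\ge L_\tau$. Conversely, both endpoints of any edge $e$ are infected during $[S_e,S_e+\tau_e]$. So $D$ changes by at most $\tau_e$ across $e$, and $D\le L_\tau$.

{\bf Independence.} Let $e_1,e_2,\dots$ be the edges in the order in which they are revealed. The sets $\X_{e_1},\dots,\X_{e_{j-1}}$ determine $e_j$ and $S_{e_j}$. Conditionally on these sets, the still unrevealed $\X_{e_j}$ has its original law, so $V_{e_j}$ is conditionally uniform. Fix numbers $u_e\in(0,1]$, all but finitely many equal to one. Then
\[
M_j:=\prod_{i\le j}u_{e_i}^{-1}\mathbf 1\{V_{e_i}\le u_{e_i}\}
\]
is a bounded martingale with mean one. Letting $j\uparrow\infty$ yields $\P(V_e\le u_e\text{ for all }e)=\prod_eu_e$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:approx}]
The weights $\xi_e$ in Lemma~\ref{lem:sandwich} are i.i.d.\ exponential with mean one. Hence $D\le L_\xi/n$ gives the coupling $J_R(t)\subset I_n(t/n)$.

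Each $\beta_e$ is distributed as the minimum of $n$ independent uniform variables on $(0,1)$. Independently of $\beta$, let the $\Gamma_e$ be i.i.d.\ copies of the $(n+1)$-st arrival time $\Gamma$ of a rate-one Poisson process, so that $\E\Gamma_e=n+1$. Given $\Gamma$, the first $n$ arrivals are the order statistics of $n$ independent uniform points in $(0,\Gamma)$. Thus $\Gamma_e\beta_e$ has the law of the first arrival, and the family $\Gamma\beta:=(\Gamma_e\beta_e)$ has the same law as $\xi$. Taking the infimum over paths $\gamma$ from $o$ to $x$, we have
\[
\E[L_{\Gamma\beta}(x)\mid\beta]\le\inf_\gamma\sum_{e\in\gamma}\beta_e\,\E\Gamma_e=(n+1)L_\beta(x).
\]
Together with Lemma~\ref{lem:sandwich}, this gives
\[
n\E D(x)\le\E L_\xi(x)\le(n+1)\E L_\beta(x)\le(n+1)\E D(x).
\]
Now replace $x$ by $kx$, divide by $k$, and let $k\uparrow\infty$. By~\eqref{eq:richardson}, Proposition~\ref{prop:norm} and bounded convergence,
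\[
n\varphi_n\le\varphi_R\le(n+1)\varphi_n
\]
on $\Z^d$, and hence on $\R^d$ by homogeneity and continuity. For the unit balls, this says that $n\Bcal_R\subset\Bcal_n\subset(n+1)\Bcal_R$.

It follows that the Hausdorff distance between $\Bcal_n/n$ and $\Bcal_R$ is at most $n^{-1}\max_{x\in\Bcal_R}|x|$. This is at most $2d\e/n$, because $\varphi_R(x)\ge n\varphi_n(x)\ge|x|/(2d\e)$.
\end{proof}

\end{document}
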